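\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\begin{document}

\title[Maximal commutative subalgebras]
{On maximal commutative subalgebras of Lie--Poisson algebras and Hilbert's fourteenth problem}
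\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev and Yakimova asked whether a maximal Poisson commutative subalgebra of maximal
transcendence degree, in the symmetric algebra of a $\ZZ_2$-contraction of a semisimple Lie algebra,
must be a polynomial ring. We show that it need not even be finitely generated. For a simple Lie
algebra $\fg$, and for each of its $\ZZ_2$-contractions, all such subalgebras are polynomial if
$\fg=\fsl_2$, while in every other case one of them is not finitely generated. The last part of the
paper gives graded counterexamples and counterexamples in enveloping algebras.
\end{abstract}

\maketitle

\section{Introduction}
The symmetric algebra $S(\fq)$ of a complex Lie algebra $\fq$ is the algebra of polynomial functions
on the Poisson manifold $\fq^*$. A Poisson commutative subalgebra of $S(\fq)$ has transcendence degree
at most $(\dim\fq+\ind\fq)/2$, and it is called complete when this bound is attained
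(see Sect.~\ref{sec-prel} for definitions). A complete subalgebra is the algebraic form of an integrable
system, and passing to a maximal commutative subalgebra amounts to adding all the polynomial first
integrals of the system.

Complete subalgebras always exist, by a theorem of Sadetov \cite{Sa}. For a semisimple Lie algebra the
standard ones come from the argument shift method \cite{MF}. They are polynomial rings, and so are their
limits \cite{V,Sh}. They were proved to be maximal in \cite{T}, and the same conclusions were obtained
for a larger class of Lie algebras in \cite{PY1}. Another complete polynomial subalgebra is constructed
in \cite{PY3}.

In \cite{PY2} Panyushev and Yakimova described maximal commutative subalgebras for many
$\ZZ_2$-contractions $\fg_0\ltimes\fg_1$ of semisimple Lie algebras, and these were again polynomial. They
asked whether, for such a contraction, every maximal commutative subalgebra of maximal transcendence
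degree is polynomial. We know of no earlier answer, either for contractions or for the semisimple Lie
algebras themselves.

In this paper we settle both questions for all simple Lie algebras (Thm.~\ref{thm-simple}). The answer is
positive for $\fsl_2$ and its contraction. For every other simple Lie algebra, and for each of its
contractions, there is a complete maximal commutative subalgebra that is \emph{not finitely generated}.

The proof has two steps. In Sect.~\ref{sec-stable} we find complete subalgebras that are stable under a
given solvable group of automorphisms. We do this by passing to limits in Grassmannians, a device used for
argument shift algebras in \cite{V,Sh}. A vector field along the orbits of the group, on the base of such a
system, has a Hamiltonian on $\fq^*$, just as a section of a Lie algebroid is a function on the dual
bundle. The first integrals of the vector field and this Hamiltonian form a new complete system. In
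Sect.~\ref{sec-main} we choose the vector field from a counterexample to Hilbert's fourteenth problem due
to Bhatwadekar and Daigle \cite{BD}, and we show that the failure of finite generation survives when the
new system is made maximal. This gives a criterion for general Lie algebras, which we apply in
Sect.~\ref{sec-simple}.

The subalgebras obtained in this way need not be graded. In Sect.~\ref{sec-quant} we show that the answer
stays negative for graded subalgebras, and also for subalgebras of enveloping algebras.

\section{Preliminaries}\label{sec-prel}
All Lie algebras are complex and finite dimensional. Subalgebras of associative algebras contain~$1$.

\subsection{Complete subalgebras}
We write $R$ for either $S(\fq)$, with its Poisson bracket, or $U(\fq)$, with the commutator. It is a domain,
filtered by the finite-dimensional spaces $R_n$ of elements of degree at most $n$. A subalgebra is
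{\sf commutative} if the bracket vanishes on it. We write $\ad x$ for the bracket with $x$, and $C^x$ for
the kernel of $\ad x$ in a subalgebra $C$. A {\sf Casimir} is an element of the Poisson center of $S(\fq)$.
The {\sf index} $\ind\fq$ is the minimal codimension of a coadjoint orbit, and we put
\[
b=b(\fq):=\tfrac12(\dim\fq+\ind\fq).
\]

We will use the following remark twice. If a domain $B$ is algebraic over a subring $A$, every nonzero ideal of
$B$ meets $A$ nontrivially. So a homomorphism on $B$ that is injective on $A$ is injective.

\begin{Lem}\label{lem-growth}
Let $B\subset R$ be commutative of transcendence degree $t$. Then $t\le b$, and $n^{-t}\dim(B\cap R_n)$
is bounded above and below by positive constants for $n\ge1$.
\end{Lem}
\begin{proof}
Monomials in a transcendence basis $f_1,\dots,f_t\in B$ give the lower bound. Let $R=S(\fq)$. At a generic
$\xi\in\fq^*$ the $\dd f_i$ span a $t$-dimensional subspace of $\fq$ that is isotropic for the form
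$\xi([\ ,\ ])$, so $t\le b$. The $f_i$ stay independent on a suitable affine subspace of dimension $t$.
Restriction to it is injective on $B$, and this gives the upper bound.

If $R=U(\fq)$, the symbols of the elements of $B$ span a commutative subalgebra of $S(\fq)$ with the same
filtered dimensions. Elements with algebraically independent symbols are algebraically independent, so this
subalgebra has transcendence degree at most $t$. The upper bound follows. The lower bound then shows that
this transcendence degree equals $t$, whence $t\le b$.
\end{proof}

A subalgebra is {\sf complete} if it is commutative of transcendence degree $b$. It is {\sf maximal complete}
if, in addition, it lies in no larger commutative subalgebra. Complete subalgebras exist for every $\fq$, both
in $S(\fq)$ \cite{Sa} (see also \cite{Bo}) and in $U(\fq)$ \cite{Y}. By Zorn's lemma each of them lies in a
maximal complete one.

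\subsection{Contractions}\label{ss-contr}
Let $\fg=\fg_0\oplus\fg_1$ be the decomposition of a simple Lie algebra under an automorphism of order two.
The corresponding {\sf contraction} is $\fq=\fg_0\ltimes\fg_1$, where $\fg_1$ is made an abelian ideal.
Its index is $\rk\fg$, and it has $\rk\fg$ algebraically independent Casimirs \cite{P}.

We need a few standard facts on symmetric pairs. The Lie algebra $\fg_0$ is reductive and nonzero, and its center
has dimension at most one. It acts faithfully on $\fg_1$ and preserves a nondegenerate symmetric form there,
so the nonzero weights of $\fg_1$ come in opposite pairs. The only pairs with $\rk\fg_0=1$ are
$(\fsl_2,\fso_2)$ and $(\fsl_3,\fso_3)$.

\subsection{Group actions}\label{ss-rank}
Let a connected algebraic group $G\subset\Aut(\fq)$ preserve a subalgebra $B\subset S(\fq)$, and let
$L=\Frac B$. The Lie algebra of $G$ spans an $L$-vector space of derivations of $L$. We call its dimension
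the {\sf rank} of $G$ on $B$. The rank does not decrease when $B$ is enlarged.

Some finitely generated $G$-stable subalgebra of $B$ has fraction field $L$, and the rank is the dimension of
a generic orbit in its spectrum. By Rosenlicht's theorem \cite{PV}, it is also the transcendence degree of $L$
over $L^G$. Hence the span above consists of \emph{all} derivations of $L$ that vanish on $L^G$.

\subsection{Locally nilpotent derivations}\label{ss-lnd}
Let $D\neq0$ be a locally nilpotent derivation of a commutative domain $A$ of finite transcendence degree over
$\CC$. The following facts are standard \cite[Ch.~1]{F}.
\begin{enumerate}
\item There is $y\in A$ with $Dy\ne0$ and $D^2y=0$, and $\trdeg\ker D=\trdeg A-1$.
\item Every divisor of a nonzero element of $\ker D$ lies in $\ker D$. If $s$ divides $Ds$, then $Ds=0$.
\item If $A$ is factorial and $D$ kills a nonzero fraction $r/s$ in lowest terms, then $D$ kills all
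irreducible factors of $r$ and $s$. This follows from (2), since $sDr=rDs$.
\end{enumerate}

Our source of infinite generation is the following result.
\begin{Thm}[Bhatwadekar--Daigle \cite{BD}]\label{thm-BD}
Let $\calO_0$ be a Noetherian domain containing $\mathbb Q$ that is neither a field nor a Dedekind domain.
Then $\calO_0[X_1,X_2,X_3]$ has a locally nilpotent $\calO_0$-derivation whose kernel is not finitely
generated over $\calO_0$.
\end{Thm}

\section{Stable complete subalgebras}\label{sec-stable}
Call a subalgebra of $R$ {\sf completable} if it is contained in a complete one. Thus $\CC$ is completable.

\begin{Lem}\label{lem-limit}
Let $G$ be a connected solvable algebraic subgroup of $\Aut(\fq)$ or, if $R=S(\fq)$, the group of dilations.
A completable $G$-stable subalgebra $C$ lies in a complete $G$-stable one.
\end{Lem}
\begin{proof}
Let $B\supset C$ be complete, and put $d_n=\dim(B\cap R_n)$. Let $Z_N$ be the set of chains
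$V_0\subset\dots\subset V_N$ of subspaces such that
\[
C\cap R_n\subset V_n\subset R_n,\qquad \dim V_n=d_n,\qquad V_mV_n\subset V_{m+n}\quad(m+n\le N),
\]
and such that the bracket vanishes on $V_N$. This is a nonempty closed $G$-stable subset of a product of
Grassmannians. By Borel's theorem the fixed point set $Z_N^G$ is nonempty. These sets form an inverse system of
compact Hausdorff spaces, so there is an infinite $G$-stable chain with the same properties. Its union is a
$G$-stable commutative subalgebra containing $C$, and it is complete by Lemma~\ref{lem-growth}.
\end{proof}

\begin{Lem}\label{lem-nil}
Let $x\in\fq$ be $\ad$-nilpotent. If $C$ is completable and stable under $\ad x$, then $C^x[x]$ is completable.
\end{Lem}
\begin{proof}
Applying Lemma~\ref{lem-limit} to $\exp(\CC\ad x)$, we may assume that $C$ is complete. If $D=\ad x$ vanishes
on $C$, then $C[x]$ is complete. Otherwise $C^x$ has transcendence degree $b-1$, and there is $y\in C$ with
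$Dy\ne0$ and $D^2y=0$. Suppose that $\sum c_ix^i=0$ is a nontrivial relation of minimal degree with
$c_i\in C^x$. Since $Dy$ commutes with $x$, taking the bracket with $y$ gives
$(\sum ic_ix^{i-1})Dy=0$. This contradicts minimality. So $x$ is transcendental over $C^x$, and $C^x[x]$ is
complete.
\end{proof}

\begin{Prop}\label{prop-ab}
If $\fa\subset\fq$ is an abelian subalgebra spanned by $\ad$-nilpotent elements, then $S(\fa)\subset R$
is completable.
\end{Prop}
\begin{proof}
Start from $\CC$ and apply Lemma~\ref{lem-nil} to these elements in turn.
\end{proof}

\section{Failure of finite generation}\label{sec-main}
In this Section and the next, $R=S(\fq)$. Our main tool is the following criterion.

\begin{Thm}\label{thm-main}
Assume that $S(\fq)$ has two algebraically independent Casimirs. Assume also that a connected algebraic group
$G\subset\Aut(\fq)$, whose Lie algebra lies in $\ad\fq$, preserves a complete subalgebra $B_0$ and has rank at
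least $3$ on it. Then $S(\fq)$ has a maximal complete subalgebra that is not finitely generated.
\end{Thm}

\begin{proof}
Let $c_1,c_2$ be the two Casimirs. They are $G$-invariant, so we may adjoin them to $B_0$. Put $L=\Frac B_0$.
By~\ref{ss-rank} there are $l_1,\dots,l_d\in\fq$, with $d\ge3$, such that the $\ad l_j$ form an $L$-basis of
the derivations of $L$ over $L^G$. We first fix a multisection of the system $B_0$.

\begin{Lem}\label{lem-sigma}
There is an affine subspace $\Sigma\subset\fq^*$ of dimension $b$ such that each $l_j$ takes a constant value
$\lambda_j$ on $\Sigma$, and such that the restriction map $\rho\colon S(\fq)\to\CC[\Sigma]$ is injective on $B_0$.
\end{Lem}
\begin{proof}
Let $f_1,\dots,f_b\in B_0$ be a transcendence basis. The matrix $\{l_j,f_k\}$ has rank $d$, while
$\{f_i,f_k\}=0$. Evaluating a linear relation among the $\dd f_i$ and $\dd l_j$ on the Hamiltonian vector fields
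of the $f_k$, we see that these $b+d$ differentials are independent at a generic point $\xi$. Inside the affine
subspace where $l_j=l_j(\xi)$ for all $j$, choose $\Sigma\ni\xi$ so that the $\dd f_i$ give a basis of
$T_\xi^*\Sigma$. Then $\rho$ is injective on $\CC[f_1,\dots,f_b]$, and hence on $B_0$.
\end{proof}

We use $\rho$ to regard $L$ as a subfield of $\CC(\Sigma)$. The extension is finite.

Choose a field $K$ with $L^G\subset K\subset L$ over which $L$ has transcendence degree $3$. Choose a finitely
generated algebra $\Lambda\supset\CC[c_1,c_2]$ with fraction field $K$. After inverting one element, we may
assume that $\Lambda$ is regular and flat over $\CC[c_1,c_2]$. Take a nonzero $\delta\in B_0$ with
$\Lambda\subset B_0[\delta^{-1}]$. As $\delta B_0$ generates the field $L$, there are
\[
X_1,X_2,X_3\in\delta B_0
\]
that are algebraically independent over $K$. We write $X$ for this triple. The field $\CC(\Sigma)$ is algebraic
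over $K(X)$, so there is a nonzero $g\in\Lambda[X]$ such that
\begin{equation}\label{e:int}
\text{every element of $\CC[\Sigma]$ is integral over $\Lambda[X][g^{-1}]$.}
\end{equation}

Pick a maximal ideal $\fm\subset\Lambda$ that does not contain all the coefficients of $g$. Subtracting
constants from the Casimirs, we may assume $c_1,c_2\in\fm$. Put
\[
\calO_0=\CC[c_1,c_2]_{(c_1,c_2)},\qquad \calO=\Lambda_\fm .
\]
Then $\calO$ is faithfully flat over $\calO_0$, and $\calO[X]$ is factorial. By the choice of $\fm$, every
irreducible factor of $g$ in $\calO[X]$ has positive degree in $X$.

\begin{Lem}\label{lem-D}
There is a locally nilpotent $\calO_0$-derivation $D$ of $\calO_0[X]$ whose $\calO$-linear extension to
$\calO[X]$ has a kernel $A$ with the following properties:
\begin{enumerate}
\item $A$ is spanned over $\calO$ by $A\cap\CC[c_1,c_2,X]$;
\item $A$ is not finitely generated over $\calO$;
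\item $A$ contains no irreducible factor of $g$.
\end{enumerate}
\end{Lem}
\begin{proof}
The ring $\calO_0$ has dimension two. So Thm.~\ref{thm-BD} gives a derivation $D$, necessarily nonzero, whose
kernel $A_0\subset\calO_0[X]$ is not finitely generated. By flatness $A=\calO\otimes_{\calO_0}A_0$, and clearing
denominators gives (1). If $A$ were finitely generated, finitely many elements of $A_0$ would generate it.
By faithful flatness they would generate $A_0$. This proves (2).

These arguments apply equally to any conjugate of $D$ by an element $\alpha$ of the affine group of $\CC^3$,
acting on $X$. This group is irreducible. To obtain (3) it is therefore enough to show, for a given
$p\in\calO[X]$ of positive degree, that the closed condition $D(p\circ\alpha)=0$ fails for some $\alpha$.

Otherwise $D$ would kill the $K$-span of all the $p\circ\alpha$. This span is stable under translations, hence
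under partial derivatives, so it contains a polynomial of degree one and the constants. It is also stable under
$GL_3(\CC)$, so it contains $X_1,X_2,X_3$. This would force $D=0$.
\end{proof}

Extend $D$ to $K(X)$, and then uniquely to the algebraic extensions $L$ and $\CC(\Sigma)$. Since $D$ kills
$K\supset L^G$, there are $P,P_1,\dots,P_d\in B_0$ with $P\ne0$ and $PD=\sum_jP_j\ad l_j$ on $L$. Put
\[
C=B_0\cap\ker D,\qquad x=\sum_jP_j\,(l_j-\lambda_j)\in S(\fq).
\]

\begin{Lem}\label{lem-compl}
The algebra $C$ has transcendence degree $b-1$, and $C[x]$ is complete.
\end{Lem}
\begin{proof}
By Lemma~\ref{lem-D}, $A\cap\CC[c_1,c_2,X]$ contains an element $u$ of positive degree in $X$. Subtracting its
constant term, we may assume that $u$ lies in the ideal $(X_1,X_2,X_3)$. Then $u\in C\cap\delta B_0$. For each
$a\in\Lambda$ we get $u^ka\in C$ when $k$ is large. So $\Frac C$ contains $\Lambda$, and by
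Lemma~\ref{lem-D}(1) it contains $A$, which has transcendence degree $b-1$. As $D\ne0$, the transcendence
degree of $C$ cannot be larger.

Since $B_0$ is commutative, $\{x,f\}=P\,Df$ for $f\in B_0$. Thus $x$ commutes with $C$ but not with $B_0$. An
element algebraic over $C$ would commute with $B_0$, so $x$ is transcendental over $C$.
\end{proof}

Let $B$ be a maximal complete subalgebra containing $C[x]$. Its restriction to $\Sigma$ is controlled by $A$.

\begin{Lem}\label{lem-int}
For every $f\in B$, the element $\rho(f)$ is integral over $A$.
\end{Lem}
\begin{proof}
Let $h_1,\dots,h_{b-1}$ be a transcendence basis of $C$. As $f$ is algebraic over $C[x]$, on $\fq^*$ we have
\[
\dd f\wedge\dd h_1\wedge\dots\wedge\dd h_{b-1}\wedge\dd x=0.
\]
At points of $\Sigma$ we have $\dd x=\sum_jP_j\,\dd l_j$, and this covector vanishes on $T\Sigma$. By
Lemma~\ref{lem-sigma}, at a generic point of $\Sigma$ it is nonzero and the $\dd h_i$ are independent on
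$T\Sigma$. So $\dd h_1,\dots,\dd h_{b-1},\dd x$ are independent at such a point, and $\dd f$ is a combination of
them. Restricting to $T\Sigma$, we find that $\rho(f)$ is algebraic over $\CC(h_1,\dots,h_{b-1})$. Hence
$D\rho(f)=0$.

Let $T^n+a_1T^{n-1}+\dots+a_n$ be the minimal polynomial of $\rho(f)$ over $K(X)$. Applying $D$ to the equation
of $\rho(f)$ gives an equation of lower degree, so $Da_i=0$ for all $i$. By \eqref{e:int}, the $a_i$ lie in the
normal ring $\calO[X][g^{-1}]$. Write a nonzero $a_i$ in lowest terms. An irreducible factor of its denominator
would divide $g$, and it would lie in $A$ by~\ref{ss-lnd}(3). This is excluded by Lemma~\ref{lem-D}(3). So all
the $a_i$ lie in $A$.
\end{proof}

Let $A'\subset\CC(\Sigma)$ be the $\calO$-algebra generated by $\rho(B)$. It contains $A$, by
Lemma~\ref{lem-D}(1) and because $A\cap\CC[c_1,c_2,X]\subset C$. It is integral over $A$ by
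Lemma~\ref{lem-int}. If $B$ were finitely generated, $A'$ would be a finitely generated $\calO$-algebra and a
finite $A$-module. By the Artin--Tate lemma, $A$ would then be finitely generated over $\calO$, contrary to
Lemma~\ref{lem-D}(2).
\end{proof}

\section{Simple Lie algebras and their contractions}\label{sec-simple}
We can now answer the question of \cite{PY2}.

\begin{Thm}\label{thm-simple}
Let $\fg$ be a simple Lie algebra, and let $\fq$ be $\fg$ itself or one of its $\ZZ_2$-contractions. The
following are equivalent:
\begin{enumerate}
\item $\fg\cong\fsl_2$;
\item every maximal complete subalgebra of $S(\fq)$ is a polynomial ring;
\item every maximal complete subalgebra of $S(\fq)$ is finitely generated.
\end{enumerate}
\end{Thm}

If $\fg\ne\fsl_2$, then $\rk\fg\ge2$ and $S(\fq)$ has two independent Casimirs. In view of
Thm.~\ref{thm-main}, it is enough to prove the next two Propositions.

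\begin{Prop}\label{prop-rank}
If $\fg\ne\fsl_2$, there are a group $G$ and a subalgebra $B_0$ as in Thm.~\ref{thm-main}.
\end{Prop}
\begin{Prop}\label{prop-sl2}
If $\fg=\fsl_2$, every maximal complete subalgebra of $S(\fq)$ is a polynomial ring in two variables.
\end{Prop}

\begin{proof}[Proof of Prop.~\ref{prop-rank}]
When $G$ is solvable, Lemma~\ref{lem-limit} reduces the task to finding a completable $G$-stable subalgebra on
which $G$ has rank at least $3$.

Let $\fq=\fg$ have rank at least $3$. Its Dynkin diagram contains a connected subdiagram of type $A_3$, $B_3$ or
$C_3$. Number its nodes consecutively, so that $\alpha_1$ has coefficient $1$ in the highest root of the
subsystem. The roots $\alpha_1$, $\alpha_1+\alpha_2$ and $\alpha_1+\alpha_2+\alpha_3$ are linearly independent,
and no sum of two of them is a root. So their root vectors $y_1,y_2,y_3$ commute. The algebra
$\CC[y_1,y_2,y_3]$ is completable by Prop.~\ref{prop-ab}, and the maximal torus has rank $3$ on it.

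Let $\fq=\fg$ have rank $2$. For $\fsp_4$, let $y_1,y_2,y_3$ be root vectors for $2\varepsilon_1$,
$\varepsilon_1+\varepsilon_2$, $2\varepsilon_2$. For $G_2$, take root vectors for $3\alpha+2\beta$,
$3\alpha+\beta$, $2\alpha+\beta$. In both cases they span an abelian ideal of the Borel subalgebra, so
$\CC[y_1,y_2,y_3]$ is completable. For $\fsl_3$ put
\[
y_1=e_{13},\qquad y_2=e_{23},\qquad
y_3=e_{12}e_{23}^2-e_{21}e_{13}^2+(e_{11}-e_{22})e_{13}e_{23}.
\]
One checks directly that $y_3$ commutes with $e_{13}$, $e_{23}$ and $e_{12}$. Let $E$ be the matrix with entries
$e_{ij}-\frac13\delta_{ij}\sum_ke_{kk}$. The Jacobian of the Casimirs $\tr E^2$ and $\tr E^3$ with respect to
$e_{31},e_{32}$ is $-6y_3$. The $y_i$ are algebraically independent and do not involve these two variables.
So, together with the two Casimirs, they generate a commutative subalgebra of transcendence degree $5=b$.

In the three cases of rank $2$, the Borel subgroup $G=TN$ preserves $\CC[y_1,y_2,y_3]$, and $N$ does not fix $y_2$.
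The $T$-weights of the $y_i$ are pairwise independent, so some Laurent monomial
$y_1^{m_1}y_2^{m_2}y_3^{m_3}$ with $m_2\ne0$ is $T$-invariant. Suppose that $G$ had the same rank as $T$, namely $2$.
Then every rational $T$-invariant would be algebraic over the field of $G$-invariants, and hence $G$-invariant.
By~\ref{ss-lnd}(3), $N$ would fix $y_2$. So the rank of $G$ is $3$.

Finally let $\fq=\fg_0\ltimes\fg_1$. The algebra $S(\fg_1)$ is completable by Prop.~\ref{prop-ab}. Let $G_0$ be
the connected group of automorphisms of $\fq$ with Lie algebra $\ad\fg_0$, and let $TN$ be a Borel subgroup of it.
The torus $T$ has rank $\rk\fg_0$ on $S(\fg_1)$, which settles the case $\rk\fg_0\ge3$.

If $\rk\fg_0=2$, then $N\ne1$. Every weight vector of $\fg_1$ divides a $T$-invariant element, namely its
product with a vector of opposite weight. If $TN$ had rank $2$, the argument above would show that $N$ acts
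trivially on $\fg_1$, which is false.

For the remaining pair $(\fsl_3,\fso_3)$ we have $\dim\fg_1=5=b$, so $S(\fg_1)$ is itself complete. Here we take
$G=G_0$. Its generic orbits on traceless symmetric matrices have dimension $3$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop-sl2}]
Here $\fq$ has a basis with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=\epsilon h$, where $\epsilon\in\{0,1\}$. The element
$c=\epsilon h^2+4ef$ is a Casimir, and $b=2$. Let $B$ be maximal complete. By maximality, $c\in B$ and
$B=S(\fq)\cap\Frac B$. In particular $B$ is integrally closed.

The kernel of $\ad e$ is $\CC[c,e]$ if $\epsilon=1$ and $\CC[e,f]$ if $\epsilon=0$. It is commutative, so if it
contains $B$ it equals $B$. Assume that it does not contain $B$.

Put $K=\CC(c)$ and $F=\Frac S(\fq)$. The generic fiber of $c$ is geometrically irreducible, so $\Frac B$ is the
function field of a smooth projective geometrically connected curve $\Gamma$ over $K$. The $K$-linear embedding
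$\exp(t\ad e)\colon KB\to F[t]$ defines a nonconstant morphism $\mathbb P^1\to\Gamma$ over the algebraic closure
of $F$. Hence $\Gamma$ has genus zero, and the only geometric pole of any element of $KB\setminus K$ is the image
of $\infty$. This point is therefore $K$-rational. Since $KB$ is integrally closed, it is the ring of all
functions that are regular away from this point. So $KB=K[u]$ for some $u\in B$, which we choose of minimal degree.

Suppose that $B\ne\CC[c,u]$. Then there are $v\in B\setminus\CC[c,u]$ and $\lambda\in\CC$ with
$(c-\lambda)v\in\CC[c,u]$. So a nonzero polynomial in $u$ vanishes on the surface $c=\lambda$. This surface is
connected and reduced, whence $u=\mu+(c-\lambda)u'$ with $\mu\in\CC$ and $u'\in S(\fq)$. But then $u'\in B$,
$K[u']=K[u]$ and $\deg u'<\deg u$, a contradiction.
\end{proof}

\section{The graded and the quantum case}\label{sec-quant}
Let $R$ again be $S(\fq)$ or $U(\fq)$. By Lemma~\ref{lem-limit}, a completable graded subalgebra of $S(\fq)$ lies in a
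complete graded one. That one lies in a subalgebra that is maximal among the graded commutative ones. The latter
has a graded centralizer, so it equals its centralizer and is maximal complete.

\begin{Thm}\label{thm-fact}
Let $\fg\ne\fsl_2$ be simple, and let $\fq$ be $\fg$ or one of its $\ZZ_2$-contractions. Then $R$ has a maximal
complete subalgebra that is not factorial, and hence not polynomial. For $R=S(\fq)$ it can be chosen graded.
\end{Thm}

We need a semisimple version of Lemma~\ref{lem-nil}.

\begin{Lem}\label{lem-ss}
Let $x\in\fq$ be such that $\ad x$ is diagonalizable with integer eigenvalues. Let $C$ be completable and stable
under $\ad x$, and assume that $\ad x$ has eigenvalues of both signs on $C$. Then $C^x[x]$ is completable.
\end{Lem}
\begin{proof}
By Lemma~\ref{lem-limit} we may assume that $C$ is complete. Let $u,v\in C$ be eigenvectors with eigenvalues $p>0$
and $-q<0$. Then $u^qv^p\in C^x$. Every eigenvector has a positive power that lands in $C^x$ after multiplication
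by a power of $u$ or of $v$. So $C$ is algebraic over $C^x[u]$, and $\trdeg C^x\ge b-1$.

Suppose that $Q(x)=0$ for a nonzero $Q\in C^x[T]$ of minimal degree. The bracket with $u$ gives $Q'(x)=0$ in
$S(\fq)$, and $Q(x+p)-Q(x)=0$ in $U(\fq)$. Both contradict minimality, so $C^x[x]$ is complete.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm-fact}]
If $\fq=\fg$, take $y_1,y_2,y_3$ as in the proof of Prop.~\ref{prop-rank}. In $U(\fsl_3)$ we keep the order of
the factors in the formula for $y_3$. This element still commutes with $y_1$ and $y_2$, and a look at symbols shows
that the $y_i$ and the center generate a complete subalgebra. Choose $x$ in the Cartan subalgebra, with integer
eigenvalues, so that its eigenvalues on the $y_i$ are proportional to
\[
(1,1,-2),\qquad(3,-2,1),\qquad(5,1,-3),\qquad(5,-2,1)
\]
for $\rk\fg\ge3$, $\fsl_3$, $\fsp_4$ and $G_2$ respectively. If $\fq$ is a contraction, $\fg_1$ has at least two
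pairs of nonzero weights by~\ref{ss-contr}. We then choose $x\in\fg_0$, diagonalizable with integer eigenvalues, and
independent eigenvectors $y_1,\dots,y_4\in\fg_1$, two with positive and two with negative eigenvalue.

In all cases the $y_i$ generate a completable subalgebra, and their symbols are irreducible and pairwise
nonproportional. Let $M$ be the monoid of exponents $m$ for which the monomial $y^m$ commutes with $x$. By
Lemma~\ref{lem-ss}, some maximal complete subalgebra $B$, graded if $R=S(\fq)$, contains $x$ and all these monomials.

The symbol of a divisor of $y^m$ in $B$ commutes with $x$ and is, up to a scalar, a monomial in the symbols of
the $y_i$. So the indecomposable elements of $M$ give pairwise nonassociate irreducible elements of $B$. If $B$ were
factorial, $M$ would be free.

With four generators $y_i$, the monoid $M$ has rank $3$ and four extremal rays, so it is not free. With three, the
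listed triples are $(w_1,w_2,-w_3)$ up to order, where $w_3>1$ is coprime to $w_1$ and $w_2$. The indecomposable
elements on the two extremal rays are $(w_3,0,w_1)$ and $(0,w_3,w_2)$. They do not generate $M$, which contains an
element with first entry $1$. Again $M$ is not free.
\end{proof}

In large rank finite generation also fails in these settings, because rings of invariants of vector groups occur
as retracts.

\begin{Prop}\label{prop-retr}
Let $\fq=\fa\oplus\fp$ as a vector space, where $\fp$ is a subalgebra. Let $\fa$ and $\fh\subset\fp$ be abelian
subalgebras spanned by $\ad$-nilpotent elements, with $[\fh,\fa]\subset\fa$. Then $S(\fa)^\fh$ is a retract of a
maximal complete subalgebra $B\subset R$. For $R=S(\fq)$ one can choose $B$ graded.
\end{Prop}
\begin{proof}
Start from Prop.~\ref{prop-ab} and apply Lemma~\ref{lem-nil} to the elements of a basis of $\fh$ in turn. This shows
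that $S(\fa)^\fh$ and $\fh$ generate a completable subalgebra. Let $B$ be a maximal complete subalgebra containing
it, graded if $R=S(\fq)$.

We have $R=S(\fa)\oplus R\fp$, and both summands are stable under $\ad\fh$. So the projection $\pi$ onto the first
summand maps $B$ onto $S(\fa)^\fh\subset B$. For $f,f'\in B$ we have, modulo the left ideal $R\fp$,
\[
ff'\equiv f\,\pi(f')=\pi(f')f\equiv\pi(f')\,\pi(f).
\]
Thus $\pi$ is multiplicative on $B$.
\end{proof}

Refining Nagata's construction \cite{N}, Mukai \cite{Mu} found a space $W$ of dimension $16$ and an abelian Lie
algebra $\fh$ of nilpotent endomorphisms of $W$ such that $S(W)^\fh$ is not finitely generated. Consider $\fsl_n$
with $n\ge17$, $\fso_n$ with $n\ge34$, and $\fsp_{2n}$ with $n\ge17$. They have parabolic subalgebras with abelian
nilradicals $\fa=\CC^{n-1}$, $\CC^{n-2}$ and $S^2\CC^n$ respectively. In each case the Levi factor contains a copy of
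$\fsl(W)$ for which $W$ is a direct summand of $\fa$, so $S(W)^\fh$ is a quotient of $S(\fa)^\fh$.

Let $\fp$ be the opposite parabolic subalgebra. Then Prop.~\ref{prop-retr} gives a graded maximal complete
subalgebra of $S(\fg)$, and a maximal complete subalgebra of $U(\fg)$, that are not finitely generated. This covers
all simple Lie algebras of rank at least $17$. The same argument applies to the contractions $\fso_n\ltimes\CC^n$
with $n\ge32$.

We do not know the smallest rank in which finite generation fails for graded subalgebras, or for subalgebras of
$U(\fg)$.

\end{document}
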